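\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newcommand{\w}[1]{\texttt{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\title{Maximal Tilings of Hyperbolic Surfaces by Non-Equilateral Heptagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang, Wu and Yan proved by computer that the heptagons tiling a closed hyperbolic surface with the maximal number of tiles form four families. We prove this by hand for every non-equilateral heptagon, and for every equilateral heptagon outside five explicit angle patterns. The method is to count vertices after coloring the sides in two colors. The five equilateral patterns are not settled here, so this falls short of a new proof of the whole theorem.
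\end{abstract}

\section{Overview}

Let $P$ be a simple hyperbolic heptagon, convex or not. Its corners are labeled by $i\in\mathbb Z_7$, and the side $\bar i$, of length $|\bar i|$, joins $i$ to $i+1$. Labels matter only up to rotation and flip. We write the angle at $i$ as $\frac{2\pi}3+x_i$, and call $x_i$ the {\em value} of the corner.

A tiling of a closed hyperbolic surface of Euler characteristic $\chi$ by copies of $P$, with locally at least three tiles at each vertex, has at most $-6\chi$ tiles. We call it {\em maximal} if it has that many.

\begin{theorem*}[Li, Wang, Wu, Yan \cite{lwwy}]
The heptagon $P$ has a maximal tiling of some closed hyperbolic surface if and only if it lies in one of the following families:
\begin{align*}
7_{2+3}\colon\;&|\bar0|=|\bar6|,\ |\bar2|=|\bar5|;&&000,\ 126,\ 345;\\
7_{3+3}\colon\;&|\bar0|=|\bar6|,\ |\bar1|=|\bar3|,\ |\bar2|=|\bar5|;&&000,\ 136,\ 245;\\
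7^1_{5+6}\colon\;&|\bar0|=|\bar2|=|\bar3|=|\bar4|=|\bar6|,\ |\bar1|=|\bar5|;&&012,\ 066,\ 135,\ 236,\ 344,\ 455;\\
7^2_{5+6}\colon\;&|\bar0|=|\bar1|=|\bar2|=|\bar4|=|\bar5|=|\bar6|;&&012,\ 016,\ 055,\ 226,\ 345,\ 446.
\end{align*}
Here $ijk$ stands for $x_i+x_j+x_k=0$.
\end{theorem*}

Their proof tests over six million edge and corner systems by computer, and solves the remaining polynomial systems symbolically. We prove the following part of it with no computer, using no result of \cite{lwwy}.

\begin{theorem}\label{main}
Every heptagon in the four families has a maximal tiling. Conversely, suppose $P$ has a maximal tiling and lies in none of the families. Then $P$ is equilateral, and the multiset $X$ of its values is a nonzero multiple of one of
\begin{gather*}
({\rm T})\ \{0,\pm a,\pm b,\pm(a+b)\},\ 0<a\le b;\qquad
({\rm E}_0)\ \{0,\pm1,\pm2,\pm4\};\qquad
({\rm E}_1)\ \{1,2,3,5,-1,-4,-6\};\\
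({\rm E}_2)\ \{1,2,4,6,-2,-3,-8\};\qquad
({\rm E}_3)\ \{1,1,2,3,-1,-2,-4\}.
\end{gather*}
\end{theorem}

In particular, the classification holds for all non-equilateral heptagons, and all four families arise there. {\em Theorem \ref{main} is weaker than the theorem of \cite{lwwy}}, which says that the five equilateral patterns give nothing new. For that statement one still needs their computation, though only within the $9110$ systems of edge rank $6$ and corner rank $5$ or $6$.

The proof rests on the fact that every label occurs equally often on a closed surface. In \cite{lwwy} this only selects the corner systems to be tested. We use it at every step. Section \ref{systems} reduces the $72$ corner systems of \cite{lwwy} to seven cases, and the $76$ edge systems to eight colorings. Section \ref{several} treats the colorings with two or three black sides, and finds $7^1_{5+6}$. Section \ref{one} treats one black side, and finds $7^2_{5+6}$. Only there are arrangements of angles listed. The lists were made by hand and have not been checked by machine. Section \ref{equi} treats the remaining coloring, and Section \ref{exist} constructs the tilings.

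Several ideas come from earlier work. Frequencies of vertex types were used by Rao \cite{rao}, and give the balance condition of \cite{lwwy}. Following an edge to its far end is the adjacent angle deduction of Wang and Yan \cite{wy}. The parity of odd corners is the parity lemma for spherical tilings \cite{ly}. The reflection argument in Lemma \ref{geo} is from \cite{lwwy}, as are the tilings in Section \ref{exist}. The analogous problem for plane hexagons was solved by computer in \cite{zwy}.

\section{Edge and Corner Systems of a Maximal Tiling}\label{systems}

\subsection{Counting}

Suppose a tiling has $f$ tiles, $h$ vertices inside a side of some tile, and $v$ other vertices. Gauss--Bonnet gives $2v+h=5f+2\chi$. Counting corners gives $7f\ge3v+2h\ge\frac32(2v+h)$. So $f\le-6\chi$, with equality exactly when the tiling is edge-to-edge and all vertices have degree $3$.

Fix a maximal tiling, and label each tile by an isometry with $P$. We denote a vertex by its labels $ijk$, and call $(x_i,x_j,x_k)$ its {\em type}. The {\em frequency} of a set of vertices is its size divided by $f$. The {\em mass} of a label in the set is the number of its corners there, divided by $f$. Each label has total mass $1$, and the total frequency is $\frac73$. We rescale all values by a common nonzero factor when convenient.

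Two corners at a vertex are separated by an edge. We say the edge {\em leads to} the two corners of the same tiles at its far end. A set of labels is {\em closed} if its corners meet no other corners. We often use that $x_i=x_j=0$ as soon as two of $iii,iij,ijj,jjj$ occur.

\subsection{Edge System}

Gluing generates an equivalence relation on the seven sides. Let $\ell_i$ be the {\em class} of $\bar i$. Sides in one class have equal length. Put
\[
\xi_i=(x_i,\ \ell_{i-1}+\ell_i)\in\mathbb R\oplus\mathbb F_2^{\{\text{classes}\}}.
\]
The $\xi_i$ sum to zero at each vertex, and $\sum_i\xi_i=0$. At a vertex $iii$ the three sides $\bar i$ cannot be glued in pairs. So some edge leads to $i-1$ and $i+1$, and $\xi_i=0$.

Call $P$ {\em standard} if it lies in $7_{2+3}$ or $7_{3+3}$. This holds if, after some relabeling,
\begin{align}
&\xi_0=0,\quad \xi_6+\xi_1+\xi_2=0;\quad\text{or}\label{F1}\\
&\xi_0=0,\quad \xi_6+\xi_1+\xi_3=0,\quad \ell_1=\ell_3.\label{F2}
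\end{align}
We say \eqref{F1} or \eqref{F2} holds {\em at} $i$ if $i$ plays the role of $0$. Two more criteria come from geometry.

\begin{lemma}\label{geo}
Suppose $|\bar6|=|\bar0|$. Then $P$ is standard in each of the following cases.
\begin{enumerate}
\item $x_2=x_3=x_4=x_5=0$, $x_1=x_6$, and $|\bar2|=|\bar3|=|\bar4|$.
\item All values are zero, $|\bar1|=|\bar2|$, and $|\bar3|=|\bar4|=|\bar5|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The quadrilateral $2345$ has angle less than $\frac\pi3$ at $2$, so the lines $12$ and $65$ are distinct. The reflections in the bisector of corner $0$ and in the perpendicular bisector of $\bar3$ both exchange these oriented lines. Their product preserves two oriented lines, so it is the identity. Hence $|\bar1|=|\bar5|$, and $P$ is in $7_{2+3}$, with $3$ in the role of $0$.

2. The heptagon is convex. Suppose $|\bar0|>|\bar1|$. Then the isosceles triangle $601$ has longer base and smaller base angle than $123$. So the triangle $613$ has smaller angle at $6$ than at $3$. The quadrilateral $3456$ is symmetric, and adding angles gives $x_6<x_3$, which is false. By symmetry $|\bar0|=|\bar1|$, and $P$ is in $7_{2+3}$, with $4$ in the role of $0$.
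\end{proof}

{\em From here through Section \ref{equi}, we assume that $P$ is not standard.}

A {\em coloring} makes a union of classes black and the other sides white. A corner is {\em odd} if its sides differ in color. Otherwise it is {\em even}, and is black or white. A vertex is black, white, or {\em mixed}. A mixed vertex has a {\em pair} of odd corners and an even {\em apex}. The pair is a {\em loop} if its two labels agree. At most $2\cdot\frac73$ labels are odd, so {\em the black sides form at most two arcs}. With two arcs, the black and white vertices have total frequency $\frac13$.

\begin{lemma}\label{two}
Two consecutive sides never form a union of classes. Hence no single label is closed, and no three consecutive labels form a closed set.
\end{lemma}

\begin{proof}
Suppose the black sides are $\bar6,\bar0$.

First suppose $000$ occurs. One of its edges leads to a vertex $16j$ with $j$ white. By \eqref{F1} and a flip, $j=3$. By \eqref{F2}, $\bar1$ is glued to $\bar2$ there, $\bar5$ is glued to $\bar3$, and $\ell_1\ne\ell_3$. The first edge leads to $22$, and the classes force $222$. So $x_2=0$ and $x_4+x_5=0$. The second leads to $45y$, where both sides of $y$ are glued to $\bar4$. So $y\in\{2,4,5\}$.

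If $y=2$, its side $\bar1$ leads to $156$ or $146$, and \eqref{F1} or \eqref{F2} holds at $0$. Otherwise $x_4=x_5=0$, the classes are $\{\bar6,\bar0\},\{\bar1,\bar2\},\{\bar3,\bar4,\bar5\}$, and $3$ or $6$ meets $4$ or $5$. Then $136$ has frequency less than $1$. So each of $1,3,6$ occurs twice at some vertex whose third corner is one of $0,2,4,5$. All values vanish, against Lemma \ref{geo}.

Now suppose $000$ does not occur. The corners $0$ use up the odd corners, so $\{6,0,1\}$ is closed. The white edge at such a vertex leads to two corners from $\{2,5\}$, and the third corner there is $3$ or $4$. If $016$ occurs, we get $253$ or $254$, and \eqref{F1} holds at $4$ or $3$. So $011$ and $066$ have frequency $\frac12$ each, whence $x_1=x_6$ and $\ell_6=\ell_0$. They lead to vertices $22j$ and $55j$. The remaining vertices consist of $3,4$. By the first case neither label is closed, so both occur as $j$, and $\ell_2=\ell_3=\ell_4$. If $x_3\ne x_4$, each would have mass $\frac12$ in the remaining vertices, which requires two kinds of them. So $x_3=x_4=0$, and then $x_2=x_5=0$, against Lemma \ref{geo}.
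\end{proof}

\subsection{Corner System}

\begin{lemma}\label{corner}
Up to scale, $X$ and the frequencies of the types are as in one of the following cases. Frequencies of types that coincide are added.
\begin{itemize}
\item[\rm(S)] $X=\{0\}\cup U\cup V$, where $U=(0,a,-a)$ and $V$ has sum zero. The types $(0,0,0),U,V$ have frequencies $\frac13,1,1$.
\item[\rm(H)] $X=\{0,0,0,\pm1,\pm2\}$. The types $\pm(1,1,-2)$, $(0,1,-1)$, $(0,2,-2)$, $(0,0,0)$ have frequencies $t>0$, $1-2t$, $1-t$, $\frac13+t$.
\item[\rm(T)] With $c=a+b$, the types $\pm(a,b,-c)$, $\pm(a,a,-2a)$, $(0,a,-a)$, $(0,b,-b)$, $(0,c,-c)$, $(0,0,0)$ have frequencies $1-s$, $t$, $s-2t$, $s-t$, $s>0$, $\frac13-s+t$. Here $t=0$ unless $b=2a$.
\item[\rm(E$_0$)] The types $\pm(1,1,-2)$, $\pm(2,2,-4)$, $(0,1,-1)$, $(0,2,-2)$, $(0,4,-4)$, $(0,0,0)$ have frequencies $s$, $t$, $1-2s$, $1-s-2t$, $1-t$, $s+t-\frac23$.
\item[\rm(E$_1$)] $(1,5,-6)$ has frequency $\frac23$. Each of $(3,3,-6)$, $(2,2,-4)$, $(1,3,-4)$, $(5,-1,-4)$, $(2,-1,-1)$ has $\frac13$.
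\item[\rm(E$_2$)] $(2,6,-8)$ has frequency $\frac23$. Each of $(4,4,-8)$, $(1,1,-2)$, $(1,2,-3)$, $(4,-2,-2)$, $(6,-3,-3)$ has $\frac13$.
\item[\rm(E$_3$)] $(1,3,-4)$ and $(1,1,-2)$ have frequency $\frac23$. Each of $(2,2,-4)$, $(3,-1,-2)$, $(2,-1,-1)$ has $\frac13$.
\end{itemize}
\end{lemma}

\begin{proof}
The frequencies follow from the mass equations, so we only determine the cases.

{\em $X=\{0\}\cup U\cup V$ for two triples of sum zero.} Two entries determine such a triple, so $U,V$ are unique. If the only types are $(0,0,0),U,V$, we get (S), because a single zero would be closed.

Any extra type is $(v,v,w)$, $(v,w,w)$ or $(0,v,w)$, with nonzero $v\in U\setminus V$ and $w\in V\setminus U$. The last needs $0\notin U\cup V$. Let $U,V$ have frequencies $1-\lambda,1-\mu$. At an extra vertex, the entries from $U$ cancel those from $V$. So the extra vertices carry the weights $\lambda|v|$ on $U$ exactly onto the weights $\mu|w|$ on $-V$. They link entries of the same sign and of ratio $\frac12$, $1$ or $2$.

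If $U=(a,b,-c)$ and $V=(a',b',-c')$ with all six letters positive, then $a,b\ge\frac{c'}2$ and $a',b'\ge\frac c2$. This forces $U=V$, which allows no extra type. So we may take $U=(a,b,-c)$ and $-V=(a',b',-c')$, with $0\le a\le b$, $0\le a'\le b'$, and $c'=c$ or $2c$.

If $c'=c$, there are no zeros and $\lambda=\mu$. If, say, $a<a'$, then $b>b'$. So $b$ is linked to both $a'$ and $b'$, and $a'=b'=\frac b2$, which is absurd. This gives (T). If $c'=2c$, then $b'\le2b$, so $a'\ge2a$. For $a>0$ this forces $V=-2U$, with all links of ratio $2$, and then the zero is closed. For $a=0$ the ratio $1$ is excluded, which leaves (H).

{\em $0\in X$, with no such splitting.} A type without zero is $(v,v,-2v)$, with $v$ simple in $X$. Its frequency $w(v)$ is at most $\frac12$. Put $D(v)=w(v)-w(-v)$. The multiplicities of $v$ and $-v$ differ by $2D(v)+D(-\frac v2)$. By descending induction $D$ is an integer, hence zero. So $X=-X$, and it has only one zero because it does not split. The types without zero have total frequency at least $\frac43$, so there are at least three. This gives (E$_0$).

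{\em $0\notin X$.} A vertex has two positive values (first kind) or two negative values (second kind). Up to sign, $X$ has positive values $a\le b\le c\le d$ and negative values $-p\ge-q\ge-r$, and the two kinds have frequencies $\frac53,\frac23$. The second kind has negative mass $\frac43>1$. So $d\ge p+q$, and $r\ge a+b+c$.

If $-r$ occurs in the second kind, then also $q\ge a+b+c$. A vertex of the first kind then contains $-p$, or the label of $c$ twice. This allows frequency at most $\frac32$. So $-r$ occurs only in the first kind, and is simple. Its types are $(c,c,-r)$ or $(d,y,-r)$. If it has only one type, the other vertices consist of $-p,-q$ and two values of sum $p+q$. Then no vertex of the second kind has positive value at least $p+q$, a contradiction. Therefore
\[
r=2c=d+y,\qquad \{u,y\}=\{a,b\},\qquad p+q=u+c,\qquad u+y\le c<d.
\]
Let $s\le\frac12$ be the frequency of $(c,c,-r)$. The remaining mass $s$ of $d$ is in the second kind, so $d=p+q$ or $d=2q$. The other vertices of the second kind have frequency $\frac23-s$ and type $(2p,-p,-p)$, where $p<q$ and $2p\in\{c,u,y\}$.

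Let $d=p+q$, so $c=u+y$. The mass of $-p$ in the first kind is $s-\frac13\ge0$. If $2p=c$, the mass of $c$ gives $s=\frac13$. Both $u$ and $y$ must then go with $-q=-\frac12(3u+y)$, so $u=y$, which is (E$_3$). Otherwise $u$ has mass at least $s+\frac13>2(s-\frac13)$ in the first kind, so it meets $-q$. Then $q-u=u+y-p$ is $u$ or $y$. So $\{u,y\}=\{p,2p\}$, and $s=\frac13$. If $y=2p$, then $q=u+y$, but $y$ has no mass left. So $u=2p$, which is (E$_1$).

Let $d=2q$. Then $p=u+\frac y2$, so $2p=c$. Since $c>q$, the value $c$ has no further type, and $s=\frac13$. So $-p$ and $-q=-(2u+\frac y2)$ both occur with two values from $\{u,y\}$. This forces $y=2u$, which is (E$_2$).
\end{proof}

\section{Tilings with Two or Three Black Sides}\label{several}

Up to relabeling, Lemma \ref{two} leaves three colorings with three black sides, and two with two.

\subsection{Three Black Sides}

\begin{proposition}\label{arc}
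The black sides cannot be $\bar6,\bar0,\bar1$.
\end{proposition}

\begin{proof}
Let $s$ be the frequency of mixed vertices with black apex. Black vertices have frequency $\frac{2-s}3$. The black edge at a mixed vertex with white apex leads to a black vertex, and uses two of its three sides labeled $\bar6,\bar1$. So $1-s\le\frac{2-s}3$, that is, $s\ge\frac12$.

The labels $3,4,5$ have total mass $2+s\ge\frac52$ at white vertices. If $x_3+x_4+x_5\ne0$, each white vertex repeats a label. The three values are then $\{1,-2,4\}$, $\{1,-2,-2\}$ or $\{0,1,-2\}$. The mass is at most $\frac94$, $\frac32$ or $\frac52$, and reaches $\frac52$ only if the zero is closed. So $x_3+x_4+x_5=0$.

If $x_0,x_1$ are not both zero, we may assume all black vertices are $001$, with $x_0=1$, $x_1=-2$ and $x_2+x_6=1$. The apex $1$ has frequency $\frac{1+s}3\ge\frac12$, and its pair is a loop at one label $y$. So $s=\frac12$, and $\{0,1,y\}$ is closed. Hence $x_0=x_1=0$.

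At a black vertex some $\bar0$ is glued to $\bar6$ or $\bar1$. So the black sides form one class, by Lemma \ref{two}. By \eqref{F1}, $\ell_2\ne\ell_5$. The pairs with black apex are then loops, so $x_2=x_6=0$. The white sides split into two unions of classes separating $\bar2$ from $\bar5$. By Lemma \ref{two} and the existence of white vertices, one union has three sides, say $\bar2,\bar3,\bar4$. Applying the above to it, we find that it is one class and $x_3=x_4=0$. This contradicts Lemma \ref{geo}.
\end{proof}

\begin{proposition}\label{opp}
The black sides cannot be $\bar6,\bar0,\bar3$.
\end{proposition}

\begin{proof}
A vertex $000$ would lead to $162$ or $165$, giving \eqref{F1}. So white vertices, which consist of $2,5$, have frequency $\frac13$. Their edges lead to all the vertices with apex $0$. Write $p$ for $1,6$ and $r$ for $3,4$. The vertices with apex $0$ have $p$-mass $1$ and $r$-mass $1$, and hence so do those with white apex. No pair $pp$ has white apex, since it would lead to $000$. So every pair with white apex is $pr$, and its black edge leads to apex $0$.

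By the masses, each tile has exactly one $r$ at apex $0$. It then has exactly one of $2,5$ at a white vertex, and exactly one $p$ at a white apex. So each corner $0$ meets an $r$, and every pair with apex $0$ is also $pr$.

We may assume a white vertex contains $2$ twice. The edge between the two leads to $013$. If the vertex is $222$, then $\xi_2=0$. If it is $225$, the other edges lead to $014$ and $036$, so $\xi_3=\xi_4$ and $\xi_1=\xi_6$. Both $2$ and $5$ occur as apex, so $\xi_2=\xi_0=\xi_5$, and again $\xi_2=0$. Thus \eqref{F1} holds at $2$.
\end{proof}

\begin{proposition}\label{skew}
The black sides cannot be $\bar6,\bar0,\bar2$.
\end{proposition}

\begin{proof}
The odd labels are $1,2,3,6$. A vertex $000$ would lead to $165$ or $164$. Then \eqref{F1} or \eqref{F2} holds, or $\{\bar4,\bar5\}$ is a class. So white vertices have frequency $\frac13$. Both $4$ and $5$ occur in them, since neither is closed. A pair with white apex is never $11,16,66$. If it is $22$, its black edge leads to the pair $33$ with white apex, and conversely.

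{\em Step 1: $x_4=x_5=0$.} Otherwise all white vertices are $uuv$, where $\{u,v\}=\{4,5\}$, $x_u=1$, $x_v=-2$. The apexes $u,v$ have frequencies $\frac13,\frac23$. A loop with white apex requires both $x_2$ and $x_3$ to be in $\{1,-\frac12\}$.

Outside case (S), no $X$ contains these values together with $x_u,x_v$. So a vertex with a repeated label is $uuv$ or has apex $0$, and there are at most two such types. This excludes (E$_0$), (E$_1$), (E$_2$). In the scale of (E$_3$), the type $(-1,-1,2)$ makes the value $2$ even. So $(2,2,-4)$ is white, and $(-1,-1,2)$ is a loop with white apex, a contradiction. In (T) and (H), the types $(0,2,-2)$ and $(-1,-1,2)$ occur. The value $2$ is odd, since corner $0$ cannot meet $v$. So one value $-1$ is even and another is odd, and we have (T) with $a=b$. Then $(1,1,-2)$ has frequency at least $\frac23$, and also occurs as a loop with apex $v$, a contradiction.

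In (S), the type $(0,0,0)$ gives $x_0=0$. The odd values are $1,0,a,-a$, and the pair at apex $u$ shows $|a|=1$ or $2$. If $|a|=2$, the odd value $1$ needs a loop with apex $v$, which is excluded as above. So the odd values are $1,1,0,-1$. Pairs with apex $u$ have values $0,-1$, and pairs with apex $v$ have values $1,1$.

The odd zero $y$ forms a loop $yy0$ of frequency $\frac13$. The loops $110$ and $220$ lead to each other, so $y\ne1,2$. The loop $330$ leads to pairs $21$ and $26$ with white apex, giving three odd values $1$. So $y=6$. Then every white vertex is $455$, with its two sides $\bar5$ glued together, and one of its edges leads to $34$. Hence $x_1=x_3=1$ and $x_2=-1$. The vertices are $455,660,256,012$, of frequency $\frac13$, and $134,023$, of frequency $\frac23$.

Call $134$ {\em tight} if its side $\bar4$ leads to $455$. This has frequency $\frac13$. At any other $134$, the side $\bar4$ leads to $256$, and the two sides $\bar3$ are glued together and lead to another such $134$. Now follow the sides of three tiles.
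\begin{itemize}
\item A tile with $0$ at $660$ has $6$ at $660$ and $5$ at $455$. It has $1$ and $2$ at vertices $012$, and so has $3$ at a tight vertex.
\item A tile with $4$ at a tight vertex has $3$ at $023$ and $6$ at $660$. By the first item, it has $0$ at $012$. By frequency, these are all the tiles with $0$ at $012$.
\item The neighbor across $\bar2$ of the first tile has $0$ at $012$ and $1$ at a tight vertex. So it has $2$ at $023$ and $3$ at $134$.
\end{itemize}
The last two items contradict each other.

{\em Step 2.} At a white vertex some $\bar4$ is glued to $\bar3$ or $\bar5$. This edge leads to a pair containing $3$ or $6$, with white apex.

Let $\ell_3=\ell_4=\ell_5$. The pairs $23,36$ give \eqref{F1} at $4$. So does $33$, together with $22$. The pairs $13,26$ give \eqref{F2} at $4,5$ respectively.

If $\ell_3\ne\ell_4=\ell_5$, Lemma \ref{two} makes $\{\bar1,\bar4,\bar5\}$ a class, against Proposition \ref{opp}.

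So $\ell_3=\ell_4\ne\ell_5$, and $\{\bar1,\bar3,\bar4\}$ is a class. It is the image of the black sides under $i\mapsto4-i$. Everything above applies to it, so $x_0=x_6=0$ and $\ell_6=\ell_0=\ell_2$. Now $x_1+x_2+x_3=0$, and $x_1,x_3\ne0$ by \eqref{F1} at $0$ and $4$. A vertex has at most two odd corners, so $x_3=-x_1$ and $x_2=0$. Then $2$ meets neither $1$ nor $3$. It does not meet $2$, since that leads to $11$ or $33$. So $2$ is always at $256$, and $5$ is never at a white vertex, a contradiction.
\end{proof}

No union of classes has three or four sides. Therefore {\em some class has at least five sides}. From now on this class is white, and the other sides are black.

\subsection{Two Black Sides}

\begin{proposition}\label{far}
If the black sides are $\bar1,\bar5$, then $P$ lies in $7^1_{5+6}$.
\end{proposition}

\begin{proof}
There is no black corner, so no white edge separates two odd corners. Hence each edge at a white vertex uses a side $\bar3$. So white vertices consist of $3,4$, and each of their edges leads to apex $3$ or $4$ and a corner $2$ or $5$. These account for all vertices with apex $3$ or $4$.

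Let $x_3=x_4=0$. At these vertices, the pairs $25,21,56$ give \eqref{F1}, and $26,51$ give \eqref{F2}, at $3$ or $4$. If only $22,55$ occur, then $\{6,0,1\}$ is closed.

So we may assume all white vertices are $334$, with $x_3=2$ and $x_4=-4$. The three edges lead to vertices $24i$, $23j$, $45k$. The labels $i,j,k$ may vary, but their values are fixed. Pairs with apex $0$ have sum $\sigma=-x_0$, and $x_1+x_2+x_5+x_6=\sigma+2$. A pair $25$ leads to $160$, so it has sum $2$. Hence $i,j\ne5$ and $k\ne2$. The vertex $242$ would lead to $35$, which requires $j=5$. So $i\in\{1,6\}$. As $x_i\ne x_j$, each $m\in\{1,5,6\}$ has mass left for apex $0$. So
\begin{equation}\label{partner}
\sigma-x_m\in\{x_1,x_2,x_5,x_6\},\qquad m=1,5,6.
\end{equation}

Suppose $j\in\{1,6\}$, and put $y=x_2$. Then $\{x_1,x_6\}=\{4-y,-2-y\}$ and $\sigma=x_5-y$. By \eqref{partner} for $m=5$, either $x_5=-y$ or $y=0$. For $m=1,6$ it excludes the first, and gives $x_5=2$ in the second. Then $k=5$, and $455$ leads to $660$. This needs $x_6=1$, which is false.

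So $j=2$, $x_2=-1$, $x_i=5$. The vertex $232$ leads to $110$, so $\sigma=2x_1$ and $x_5+x_6=x_1+3$. If $x_1=5$, then \eqref{partner} gives $x_5,x_6\in\{5,11\}$, a contradiction. So $i=6$ and $x_5=x_1-2$. Now \eqref{partner} gives $x_1=\pm3$ for $m=5$, and excludes $-3$ for $m=6$. Thus $(x_0,\dots,x_6)=(-6,3,-1,2,-4,1,5)$, and $246$ gives $\ell_1=\ell_5$. After the flip $m\mapsto-m$, this is $7^1_{5+6}$.
\end{proof}

\begin{proposition}\label{near}
The black sides cannot be $\bar2,\bar4$.
\end{proposition}

\begin{proof}
Write $p$ for $1,6$, $q$ for $2,5$, and $r$ for $3,4$. Again no white edge separates two odd corners. So $\bar3$ is glued to $\bar0$ or $\bar6$, and vertices $qrp$ occur, while $rrp$ does not. A pair $qq$ leads to $rr0$, and conversely. The pairs $24$ and $35$ lead to each other. Each even label occurs as an apex, since none is closed.

Some white vertex has at least two corners $p$, because an edge between two corners $0$ leads to one. The sides $\bar1,\bar5$ there are not glued to each other. So if $0$ occurs at any white vertex, then some $pp0$ has $\bar1$ or $\bar5$ glued to a side of $0$, and this edge leads to $qqp$.

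By \eqref{F1} and \eqref{F2} at $1$, we have the following, and also its flip.
\begin{itemize}
\item[(a)] If $x_1=0$, no pair $2r$ has apex of value $x_0$, and no pair $5r$ has apex of value $x_6$.
\end{itemize}
In particular $x_1,x_6$ are not both zero. We also need:
\begin{itemize}
\item[(b)] If $x_1=0$ and $x_0\in\{0,-x_6\}$, then $2$ meets $0$, or a vertex $qq1$ occurs.
\end{itemize}
If not, every side $\bar1$ at a white vertex is glued to the side $\bar6$ of a corner $0$. This excludes $111$ and $110$, so $601$ occurs. There the side $\bar0$ of $0$ is glued to $\bar5$ or $\bar6$. The first leads to $qq1$. The second leads to a vertex $601$ whose $\bar1$ is glued to a side of $6$. This proves (b).

{\em Suppose there are no loops.} By the mass equations, complementary pairs have equal frequencies. So $\{x_6,x_0,x_1\}$ is invariant under $x\mapsto x_6+x_0+x_1-x$, and is $\{0,0,c\}$ or $\{0,c,-c\}$. A vertex $25j$ leads to $340$, so $x_j=x_1+x_6$. If $x_1x_6\ne0$, then $601$ occurs, hence so does $25p$, a contradiction. So we may take $x_1=0$. Then $250,251$ are excluded, and $2r0$ is excluded by (a). This contradicts (b).

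{\em Suppose there is a loop}, say $22$ and $330$. The vertex $330$ leads to $q41$ and $q'46$.

If $x_1=x_6=2$, then $x_0=-4$, $x_3=2$, and the odd values sum to zero. The vertex $q41$ shows that the other label in $\{2,5\}$ has value zero. The loop $22$ gives $x_2\ne0$, so $q=2$. Then the pair $35$ occurs with sum $2$, and has no apex.

So $x_1\ne x_6$, $q\ne q'$ and $x_2\ne x_5$. With $s=x_3$, the total sum gives
\[
x_0=-2s,\qquad x_4=-s,\qquad\{x_1,x_6\}=\{s-x_2,\ s-x_5\}.
\]
The pairs $35$ and $22$ show that $s+x_5$ and $2x_2$ lie in $\{2s,x_2-s,x_5-s\}$. For $s=0$ this gives $x_2=0$ or $x_5=2x_2$. For $s=1$ it gives $(x_2,x_5)=(-1,1),(0,1),(1,-1),(-1,-3),(-3,-5)$. We discard the solutions with no white vertex containing two $p$, and use (a) to order $x_1,x_6$. This leaves the following for $(x_0,\dots,x_6)$:
\[
(0,1,0,0,0,-1,0),\quad(-2,0,-1,1,-1,1,2),\quad(-2,0,0,1,-1,1,1),\quad(-2,2,1,1,-1,-1,0).
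\]
In the first, $666$ or $660$ occurs. The only even corner that $5$ meets is $1$, so two sides $\bar5$ there would both be glued to the side $\bar0$ of $0$. In the other three, the only pair $qq$ is $22$. The second then contradicts (b). In the last two, $0$ occurs at a white vertex, since otherwise one $p$ is closed. So $22p$ occurs, and $1$ meets $0$ at a white vertex. The values exclude the latter in the third case, and the former in the fourth.
\end{proof}

\section{Tilings with One Black Side}\label{one}

\begin{proposition}\label{single}
If there is one black side, then $P$ lies in $7^2_{5+6}$.
\end{proposition}

The proof takes up this section. Let $\bar6$ be black, so that $0,6$ are odd.

\subsection{Five Corner Systems}

By \eqref{F1} and \eqref{F2} at $z$, we cannot have $x_0+x_6+x_j=x_z=0$ for
\begin{equation}\label{std}
(j,z)=(1,3),(1,4),(2,1),(2,4),(4,2),(4,5),(5,2),(5,3).
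\end{equation}
Any three even labels contain such a pair. Glued sides have equally many ends in a closed set. So the only possible nonempty proper closed sets are $\{1,3,5\}$ and its complement.

{\em Suppose there are no loops, or $x_0=x_6$.} All apexes have one value $c$. The type $(x_0,x_6,c)$ has frequency at least $1$, so we are in case (S). At least two labels are apexes, since $\{0,6,j\}$ is not closed.

If $c=0$, exactly two even values vanish. The other three form $V$ and are closed. So they are $1,3,5$, against \eqref{std}.

If $c\ne0$, the type $(0,0,0)$ is white, and involves at least two labels. By \eqref{std}, up to the flip, $(x_1,\dots,x_5)=(c,0,c,-c,0)$. At a vertex of this type two labels agree. The edge between them leads to two corners from $\{1,3\}$, or two from $\{4,6\}$. No third corner fits either.

{\em So loops occur and $x_0\ne x_6$.} The loops $00$ and $66$ lead to each other. The third corner at a vertex with a repeated label is even. We go through Lemma \ref{corner}.
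\begin{itemize}
\item In (S), we may take $x_0=1$, $x_6=0$, $V=(1,1,-2)$. The labels of $V$ are not closed, so $U\ne(0,0,0)$. Then the loop $66$ has frequency at most $\frac13$. So the pair $06$ occurs, and $U=(0,1,-1)$.
\item In (H), the odd values $1,-1$ contradict \eqref{std}, so we may take $1,0$.
\item In (T), the odd values are $\pm a$. If $b=2a$, the type $(a,b,-c)$ has one odd corner. So $a=b$.
\item In (E$_0$) and (E$_2$), the odd values are $1,-1$ and $1,-3$.
\item In (E$_1$) and (E$_3$), they would be $3,-1$ and $1,-1$. Then $(5,-1,-4)$ or $(3,-1,-2)$ has one odd corner.
\end{itemize}

Write \w p, \w q for the corners $0,6$. Write \w z, \w a, \w b, \w d, \w f, \w h for even corners of values $0,1,2,4,6,8$, and capitals for their negatives. Five systems remain.
\begin{center}
\begin{tabular}{|c|c|l|l|l|}
\hline
&$x_0,x_6$&even corners&vertices that occur&that may occur\\ \hline
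I&$1,-1$&\w{z b B d D}&\w{ppB qqb BBd bbD zdD}&\w{pqz zbB zzz}\\
II&$1,-3$&\w{b B d f H}&\w{ppB qqf pqb BBd ddH bfH}&\\
III&$1,-1$&\w{z a A b B}&\w{ppB qqb aaB AAb zbB}&\w{pqz zaA zzz}\\
IV&$1,0$&\w{z z A b B}&\w{ppB qqz AAb zbB zzz}&\w{pqA}\\
V&$1,0$&\w{z a a A B}&\w{ppB qqz pqA zaA aaB}&\w{zzz}\\ \hline
\end{tabular}
\end{center}

\subsection{Arrangements of Corners}

The {\em word} of $P$ lists the corners $1,\dots,5$. Two letters are {\em compatible} if they appear together in a listed vertex and are not both odd. We write \w{xy|uv} for an edge where the side from \w x to \w y is glued to the side from \w u to \w v. A {\em filling} of a vertex is a choice of its three edges, such that each white edge leads to compatible letters. We use three tests.
\begin{description}
\item[Ends.] By \w{ppB}, the first letter is compatible with both neighbors of \w B. Likewise, the last letter is compatible with both neighbors of the apex of \w{qq}.
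\item[Chain.] We name a vertex that occurs, followed by edges. Every filling of the vertex contains the first edge. Every filling at the far end of an edge contains the next edge. The far end of the last edge has no filling. If no edge is named, the vertex itself has no filling.
\item[Trace.] Take a tile with corner $0$ at a pair \w{pq}. We list the sides that must be glued to its sides $\bar0,\dots,\bar5$. Any other choice gives an edge whose far end has no filling. The list puts corner $6$ at a loop, which is impossible.
\end{description}
In I and III, we list words up to reversal combined with change of sign.

{\bf System I.} In (E$_0$) we have $\frac13\le s\le\frac12$ and $t\le\frac13$. The vertices \w{zbB}, \w{zzz} have frequencies at most $\frac16,\frac1{12}$. So they cannot receive an edge of frequency $s$, and are unavailable in the end test. If \w B is then first or last, its neighbors are an odd letter and \w d or \w D, so \w{BBd} has no filling. The same holds for \w b. The end test leaves
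\[
\w{dbzBD},\quad\w{dbDBz},\quad\w{zbDBd},\quad\w{DbzBd},\quad\w{DbBzd}.
\]
The vertex \w{zdD} has frequency at least $\frac23$. In the first four words, one of its edges leads to \w{bB}, which has frequency at most $\frac16$. In the last it has the edge \w{dq|Db}, which has frequency $s\le\frac12$ at \w{qqb}.

{\bf System II.} The end test leaves eleven words.
\begin{center}
\begin{tabular}{|l|l|}
\hline
\w{BdfbH HbBfd BdHbf dBHbf HdBbf}&\w{pqb}\\
\w{fdbHB bHBfd BdbHf}&\w{ddH}\\
\w{HfBbd}&\w{qqf: qd|fB}\\
\w{fdHbB}&trace \w{bH bH df bH fp pf}\\
\w{bHdfB}&Lemma \ref{calc}(1)\\ \hline
\end{tabular}
\end{center}

{\bf System III.} We may take \w z among the first three letters. The end test leaves $31$ words.
\begin{center}
\begin{tabular}{|l|l|}
\hline
\w{BazAb bazAB bzaAB zBaAb}&\w{zbB}\\
\w{BbzAa abzBA AbzBa BzbaA BzAba}&\w{aaB}\\
\w{BzbAa AzbBa zbBAa zAbBa zbABa}&\w{aaB}\\
\w{BzabA azBAb zaBAb zaABb zBabA zbaBA}&\w{AAb}\\
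\w{BazbA}&\w{zbB: bA|zb}\\
\w{BzaAb}&\w{zbB: za|bA, aA|za, Ab|zB}\\
\w{AzBba}&\w{ppB: pA|Bz, Az|aq}\\
\w{AzaBb}&\w{ppB: pA|Bb, Az|Ap}\\
\w{zAaBb}&\w{aaB: aA|aA, Az|bB}\\
\w{zbaAB}&\w{ppB: pz|BA}\\
\w{zBAba}&\w{ppB: pz|BA, zB|ab}\\
\w{zABba}&\w{ppB: pz|BA, zA|ab}\\
\w{zBbAa}&\w{qqb: qa|bA}\\
\w{ABzba aBzbA}&Lemma \ref{calc}(2), (5)\\ \hline
\end{tabular}
\end{center}
For example, take \w{pBazbAq}. At \w{zbB}, the side \w{Bp} can only be glued to \w{bz}. Then \w{Ba} is glued to \w{za}, which leaves \w{bA|zb}. At the far end \w{AAb}, the side \w{bA} must be glued to \w{Ab}. The third edge is then \w{Aq|Aq}, which is not allowed.

{\bf System IV.} Here and in V we also apply \eqref{std}, with $j$ the position of \w A. The vertices \w{zzz} have frequency $\frac13$, so each zero label occurs in them. In the table, \w{zzz} is one containing the second \w z. Ten words remain.
\begin{center}
\begin{tabular}{|l|l|}
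\hline
\w{bAzBz}&\w{AAb}\\
\w{BzAbz zBzAb zzAbB}&\w{zzz}\\
\w{zbBzA}&\w{zzz: zA|zA}\\
\w{zbAzB}&\w{zzz: zA|zA, Ab|bz}\\
\w{bzABz}&\w{zzz: zq|zA, pb|AB,} then \w{bz|zB} or \w{bz|zq}\\
\w{BzAzb}&Lemma \ref{calc}(3)\\
\w{BbAzz zBbzA}&see below\\ \hline
\end{tabular}
\end{center}
In \w{BbAzz}, write \w y for the second zero. The far end of \w{Bb|zy} has no filling. So the edge \w{pB|Bb} at \w{ppB} is followed by \w{bA|yq}, which leads to a vertex \w{pqA} with the edge \w{pB|Az}. The tile with \w p there has its first four sides glued to \w{Az}, \w{bA}, \w{Ab}, \w{Az}. Its side \w{zy} is glued to \w{yq} or \w{yz}. Either choice puts its corner \w q at \w{qqz}, which is impossible.

The word \w{zBbzA} has values $(1,0,-2,2,0,-1,0)$. After the flip $i\mapsto3-i$, it is $7^2_{5+6}$.

{\bf System V.} The vertices \w{ppB}, \w{qqz}, \w{pqA}, \w{zaA}, \w{aaB}, \w{zzz} have frequencies $u$, $u$, $1-2u$, $2u$, $1-u$, $\frac13-u$. Sixteen words remain.
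\begin{center}
\begin{tabular}{|l|l|}
\hline
\w{zaaAB zaaBA}&\w{pqA}\\
\w{BaAza}&\w{qqz: qa|za}\\
\w{aBAaz}&\w{ppB: pa|BA}\\
\w{AaBaz}&trace \w{Ap qz Ap pA zq qz}\\
\w{aABaz}&trace \w{AB az ap pa BA az}\\
\w{zaBaA}&trace \w{Aq qA zp pz Aq pz}\\
\w{azABa aBAza aAzBa aBzAa AzBaa AzaBa BazAa}&first count\\
\w{BaAaz zaAaB}&second count\\ \hline
\end{tabular}
\end{center}

{\em First count.} In the first six words, each of \w{ppB}, \w{qqz}, \w{pqA} has an edge leading to a corner \w a at \w{zaA}, and these corners are distinct. So $2u\ge1$, which is false. In \w{BazAa}, the vertices \w{qqz}, \w{pqA} give the second \w a mass $1-u$ at \w{zaA}. The edge \w{qa|zA} is followed by \w{aA|za}, which gives the first \w a mass $u$ there. Again $2u\ge1$.

{\em Second count.} Rename the \w a next to \w B as \w c. Each of \w z, \w B has an {\em outer} side, which ends at an odd corner. The vertex \w{zzz} has no filling, so $u=\frac13$. Let $Z$ and $W$ be the white vertices containing \w z and \w B. At $Z$, the outer side is not glued to a side of \w A. So the edge between \w z and \w A leads to the two corners of value $1$ at a vertex of $W$. Both sets have frequency $\frac23$, so this is a bijection.

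Let $Z_2,W_2$ be the halves whose outer side leads to \w{pqA}, and $Z_1,W_1$ the other halves. At $W_1$, the outer side is glued to \w{cB} in the first word, and to \w{az} in the second. In both, the other edge of \w B is \w{Bc|aA}. So a tile with \w B at $W_1$ has \w c at a vertex of $Z_2$ containing the edge \w{za|Ac}. It then has \w A at \w{pqA} and \w a at $W_2$. Its odd corners are at loops, so it has \w z at $Z_1$. By frequency, these tiles account for all of $Z_2$ and $W_2$. So the bijection matches $W_2$ with $Z_1$, and $W_1$ with $Z_2$.

This is impossible in the second word, where $W_1$ has no corner \w c. In the first, a tile with \w c at $W_1$ has \w p at \w{ppB}, and has \w A, \w a, \w z, \w q at $Z_2$, $W_1$, $Z_2$, \w{pqA}. This is also impossible.

\subsection{Calculation of Five Heptagons}

The next lemma completes the proof of Proposition \ref{single}. Up to relabeling, all but the fourth of its angle vectors also appear in the symbolic calculations of \cite{lwwy}.

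\begin{lemma}\label{calc}
No heptagon has $|\bar0|=\dots=|\bar5|$ and $(x_0,\dots,x_6)$ equal to $\theta\ne0$ times one of
\begin{gather*}
(1)\ (1,2,-8,4,6,-2,-3);\qquad(2)\ (1,-1,-2,0,2,1,-1);\qquad(3)\ (1,-2,0,-1,0,2,0);\\
(4)\ (0,-2,0,1,2,0,-1);\qquad(5)\ (1,1,-2,0,2,-1,-1).
\end{gather*}
\end{lemma}

\begin{proof}
Put $C=\cosh|\bar0|$ and $S=\sinh|\bar0|$. Let $h$ be the hyperbolic sine of the signed distance from the line of $\bar6$. Along the boundary, let $u,v$ be its forward and inward derivatives. We start from $(h,u,v)=(0,0,1)$ on $\bar6$. A turn by $\phi$ changes $(u,v)$ to $(u\cos\phi+v\sin\phi,\ v\cos\phi-u\sin\phi)$. A side changes $(h,u)$ to $(Ch+Su,\ Sh+Cu)$.

Put $k(x)=\cos(30^\circ+x)$. After corners of values $\alpha,\beta,\gamma$, each followed by a side, we get $h/S=F_0+(C-1)F_1+(C^2-1)F_2$, where
\begin{gather*}
F_0=k(\alpha)+k(-\alpha-\beta)+\sin(\alpha+\beta+\gamma),\\
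F_1=2k(\beta)k(-\tfrac\gamma2)\sin(\alpha+\tfrac\gamma2),\qquad
F_2=4k(\alpha)k(-\tfrac\beta2)^2k(-\tfrac\gamma2)^2.
\end{gather*}
We reach corner $3$ from both ends of $\bar6$. With $\Delta_i=F_i(x_0,x_1,x_2)-F_i(x_6,x_5,x_4)$, this gives
\begin{equation}\label{height}
\Delta_0+(C-1)\bigl(\Delta_1+(C+1)\Delta_2\bigr)=0.
\end{equation}
Write $k_n=k(n\theta)$. The angles are positive, so $-20^\circ<\theta<15^\circ$ in (1), and $|\theta|<60^\circ$ otherwise. Thus $0<k_1<k_0<k_{-1}$ for $\theta>0$, and $0<k_{-1}<k_0<k_1$ for $\theta<0$. In (1)--(4) we show that the left side of \eqref{height} has the sign of $-\theta$.

(1) We have
\[
\Delta_0=k_1-k_{-5}-\sin\theta,\quad\Delta_1=-2k_2k_4\sin3\theta,\quad\Delta_2=4k_1(k_{-1}^2k_4^2-k_1k_{-3}^3).
\]
The first two have the required sign. For $\theta>0$, so does the third, by $k_4<k_1<k_{-1}\le k_{-3}$. For $\theta<0$, use $k_{-1}>k_{-3}>0$ and $2k_4^2=1+\cos(60^\circ+8\theta)\ge\cos4\theta+\cos(60^\circ-2\theta)=2k_1k_{-3}$.

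(2) Here $\Delta_0=-\sin\theta-2\sin2\theta$, $\Delta_1=0$, and $\Delta_2=4(k_1^3k_{1/2}^2-k_{-1}^3k_{-1/2}^2)$.

(3) Here $\Delta_0=2k_1-\sin\theta-k_0-\sqrt3\cos(60^\circ-2\theta)$ and $\Delta_2=3(k_1^3-k_0k_{-1}^2)$. Moreover $|\Delta_2|\ge3k_0|k_1^2-k_{-1}^2|\ge\frac94|\sin\theta|$, while $|\Delta_1|\le\sqrt3|\sin\theta|$.

(4) Here $\Delta_0=k_0+\sqrt3\cos(60^\circ+2\theta)-2k_{-1}$, $\Delta_1=0$, and $\Delta_2=3(k_0k_1^2-k_{-1}^3)$.

(5) With $y=\cos\theta>\frac12$, equation \eqref{height} becomes
\[
S^2(1-4y+8y^2+4y^3)=2(2y-1).
\]
The cubic lies above its tangent at $y=0.8$, and so above $8.24(2y-1)$. Hence $S^2<0.243$ and $C<1.115$. On each of the two paths, let $s,c$ be the sine and cosine of the first turn $60^\circ\mp\theta$, and put $w=2S^2s^2(1+c)$. On arrival at corner $3$ we have $u=s(Cw+(C-1)c)>0$ and $-v=1+(C-1)s^2+cw$. Therefore
\[
-v-\sqrt3u\ge1+(C-1)s(s-\sqrt3c)-0.486\,g,\qquad g=(1-c^2)(1+c)(1.94-c).
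\]
For $|c|\le\frac12$, the middle term is nonnegative and $g<2.02$. For $c\ge\frac12$, the middle term exceeds $-0.06$ and $g\le1.62$. So $|v|>\sqrt3|u|$. Both sides at corner $3$ then make an angle less than $30^\circ$ with the level curve of $h$. But their lines meet at $60^\circ$, a contradiction.
\end{proof}

\section{Tilings with One Class of Sides}\label{equi}

\begin{proposition}\label{oneclass}
If all sides form one class, then cases {\rm(S)} and {\rm(H)} do not occur.
\end{proposition}

\begin{proof}
No nonempty proper set of labels is closed, since seven is odd. By \eqref{F1} and \eqref{F2}, the two neighbors of a zero never have sum zero with a fourth label.

Suppose $X=\{0,0,0,\pm v,\pm w\}$. Then no two zeros are adjacent, and no zero has opposite neighbors. So the values in cyclic order are $(v,0,w,0,-v,0,-w)$, with $vw\ne0$ and $w\ne\pm v$. In (S), the corners at a vertex of type $(0,0,0)$ have three neighbors of value $\pm v$. These would have to meet in pairs, which is impossible. In (H) we may take $v=1$ and $w=\pm2$. After relabeling, these are excluded by Lemma \ref{calc}(3), (4).

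There remains (S) with $0\notin V$. The labels of $V$ are not closed, so we may write $V=(a,e,e')$. Call the values $0,-a$ {\em low}, and the values in $V$ other than $a$ {\em high}. A low corner never meets a high one. Call a corner {\em split} if it has one low and one high neighbor. By parity, no vertex has three split corners.

Each of the two zeros is split, unless both its neighbors have value $a$ and $a$ is simple in $V$. In that case two corners of value $a$ never meet. So exactly one zero $z$ is of this second kind, and each vertex of type $(0,0,0)$ is $zz'z'$, where $z'$ has neighbors $-a$ and $e$. The edge between the two $z'$ leads to the type $(e,e,a)$. There the other neighbor of $e$ meets the neighbor $z$ of $a$, so it is not high. The cyclic order is thus $(a,z,a,e,z',-a,e')$. Now $z'$, $-a$ and both corners $a$ are split. But $z'$ has mass $\frac13$ left for the type $(0,a,-a)$, a contradiction.
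\end{proof}

Lemma \ref{corner} and the propositions of Sections \ref{several}--\ref{equi} prove the converse statement in Theorem \ref{main}.

\section{Tilings by the Four Families}\label{exist}

Take one or three copies of $P$, and name their corners $0,\dots,6$ as follows:
\begin{align*}
7_{2+3}&\colon\ OAABBBA;&7^1_{5+6}&\colon\ ABCDEEF,\ \ FAABDEF,\ \ GGGCDBC;\\
7_{3+3}&\colon\ OABABBA;&7^2_{5+6}&\colon\ ABCDDDC,\ \ EACBFGE,\ \ GEABFGF.
\end{align*}
Fold each side with equal end names at its midpoint. Glue the other sides in pairs, matching the names. This is ambiguous in only two places. For $7_{3+3}$, glue $\bar1$ to $\bar3$, and $\bar2$ to $\bar5$. For $7^2_{5+6}$, glue $\bar4$ of the second tile to $\bar5$ of the third, and glue $\bar4$ to $\bar6$ in the third.

Glued sides have equal lengths. The corner $O$ becomes a cone point of angle $\frac{2\pi}3$, and the folded midpoints become cone points of angle $\pi$. Every other name gives one vertex of three corners. Its angle sum is $2\pi$ by the equalities of the family. For the vertex $B=133$ of $7^2_{5+6}$, note that they imply $x_2=x_4=x_6=0$ and $x_1=-x_0=2x_5=-2x_3$.

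The result is a compact hyperbolic orbifold. Such an orbifold is the quotient of $\mathbb H^2$ by a finitely generated discrete group. By Selberg's lemma, a finitely generated linear group in characteristic zero has a torsion-free subgroup of finite index. See \cite{rat} for both facts. The corresponding cover is a closed hyperbolic surface, tiled edge-to-edge by $P$ with all vertices of degree $3$. This tiling is maximal, and Theorem \ref{main} is proved.

\end{document}
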